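\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Comment on the Zero-Frequency $TE$ Mode in ``Comment on `Thermal
Effects on the Casimir Force in the 0.1--5 $\mu$m Range'\,''
by S.K. Lamoreaux (arXiv:quant-ph/0007029)}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

In Ref.~[1] it is argued, against [2], that a real metal reflects the $TE$
mode perfectly at zero frequency. This mode would then contribute
\begin{equation}
F_{\rm ideal}=-\frac{\zeta(3)k_BT}{16\pi d^2}
\label{ideal}
\end{equation}
to the free energy per unit area of two plates a distance $d$ apart. Here we
prove, for arbitrary lattice matter coupled to the thermal magnetic field, that
at $T>0$ no plate of finite thickness acts as such a mirror at long wavelengths,
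not even a superconductor. Between nonmagnetic plates the attraction in
Eq.~(\ref{ideal}) is replaced by one of order $d^{-4}$ at most, and this power is
optimal.

The argument of [1] is that the ratio $\sqrt{p^2-1+\epsilon(i\omega)}/p$ of the
evanescent wave numbers diverges as $\omega\to0$. At a fixed transverse wave
number $q$, however, $p=\sqrt{1+c^2q^2/\omega^2}$ diverges too, and the ratio
tends to 1 whenever $\omega^2\epsilon\to0$. This familiar objection only returns
the question to the choice of $\epsilon$. The best answers that avoid this choice
are the following. For homogeneous conducting plasmas, Jancovici and \v{S}amaj and
Buenzli and Martin found that Eq.~(\ref{ideal}) is absent at large $d$ [3,4]. The
fullest treatment [4] works in the continuum with a quantized field, proceeds by
Mayer graphs, and leaves a remainder $O(d^{-4})$ in the total pressure. Bimonte [5]
showed that the Bohr--van Leeuwen theorem forbids static $TE$ reflection in the
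classical limit. Neither argument covers a general phase of quantum matter. For
superconductors the mode is taken to be present [6], and response functions that
restore it in normal metals are still being advocated [7].

There is a piece of physics that constrains all phases at once. Because charge is
quantized, matter cannot detect a whole flux quantum threaded between its sites
[8]. In a plate of finite thickness such a flux line has finite energy, and two of
them interact as the inverse of their distance, as Pearl found for vortices in a
film. Free flux lines should therefore be present at every $T>0$; this is the
standard heuristic reason why a superconducting film has no strict
Kosterlitz--Thouless transition [9]. By rearranging themselves, these lines let a
slowly varying field through. We turn this picture into inequalities that need no
expansion, no linear-response approximation and no translation invariance.

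Take a cubic lattice of spacing $a$ with vertices
$\{0,\dots,W\}^2\times\mathbb Z$. Measure lengths in units of $a$, energies in
units of $k_BT$, and fluxes in units of $\Phi_0=2\pi\hbar/e$. The zero Matsubara
component of the magnetic field is a classical field $B={\rm curl}\,A$ on the
plaquettes, with energy
\[
\frac g2\sum B^2,\qquad g=\frac{\Phi_0^2}{\mu_0ak_BT}.
\]
No condition is put on $A$ at the side walls, so the only constraint on $B$ is that
the net flux out of each cube vanishes. Let $B_z$ be the vector of fluxes through
the $N=W^2$ horizontal plaquettes $x\in\{1,\dots,W\}^2$ at height $z$. Its normal
modes are
\[
e_q(x)=\frac{2}{W+1}\sin q_1x_1\,\sin q_2x_2,\qquad
q_i\in\frac{\pi}{W+1}\{1,\dots,W\}.
\]
A function of $q$ will also denote the corresponding diagonal matrix, and
inequalities between matrices refer to quadratic forms. Put
$\lambda=4-2\cos q_1-2\cos q_2=4\sinh^2(\kappa/2)$. The decay constant $\kappa$
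lies between a fixed positive multiple of $|q|$ and $|q|$.

Projecting white noise onto the constraint gives $B_z$ the spectrum
$g^{-1}\lambda/(\lambda+2-2\cos k_z)$. Hence, in the free field,
\begin{equation}
\xi_z=V^{1/2}B_z,\qquad V=g\coth(\kappa/2),\qquad
\langle\xi_z\xi_{z'}^{T}\rangle_0=e^{-\kappa|z-z'|},
\label{free}
\end{equation}
where $\max(g,2g/|q|)\le V\le g(1+\pi/|q|)$. Given $\xi_z$, the fields above and
below the plane $z$ are independent, since nothing else couples them.

A plate occupies the layers $-L\le z\le0$ and multiplies the weight of the field
by its partition function $\psi(B)=\Tr e^{-\mathcal H(A)}$. We require only that
$\psi$ be a positive, continuous, gauge-invariant function of the Peierls factors
$e^{2\pi iA}$ on the links of the plate. This allows fermions or bosons, any band
structure and disorder, and any interactions within the plate, Coulomb forces
included. Spins may couple to the field through $\sin2\pi B$.

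Let $\rho(\xi)$ be the free average of $\psi/\langle\psi\rangle_0$ given
$\xi_0=\xi$. Write $P_Cw(y)$ for the average of $w(y+\chi)$ over a centered
Gaussian vector $\chi$ of covariance $C$, and set $S=P_1\rho$, so that $S(0)=1$.
Currents above the plate that would produce the mean field $\xi_0=y$ in vacuum
multiply the weight by $e^{y\cdot\xi_0}$. The plate then acquires the free energy
$-\ln S(y)$, and the mean field becomes $y+\nabla\ln S(y)$. The static $TE$
reflection matrix is therefore
\[
r=\Hess\ln S,
\]
and the claim of [1] is $r=-1$. With a second plate whose face is at $z=d$, the
zero-frequency $TE$ free energy per unit area is
\[
F(d)=-\frac1N\ln R,\qquad
R=\frac{\langle\psi_1\psi_2\rangle_0}{\langle\psi_1\rangle_0\langle\psi_2\rangle_0}.
\]
The Coulomb coupling between the two plates, which gives the $TM$ term, and the
nonzero Matsubara frequencies are not part of $F$.

We shall prove three bounds. First, for every plate, every $W$ and every applied
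field $y$,
\begin{equation}
r\ge-\ell\,|q|,\qquad \ell=\frac{\sinh[4g(L+4)]}{8g}.
\label{one}
\end{equation}
Second, every plate facing an ideal mirror (the constraint $B_d=0$) satisfies
\begin{equation}
-F(d)\lesssim d^{-3}.
\label{two}
\end{equation}
For the third, call a plate nonmagnetic if there is a length $\ell'$, independent
of $W$, such that
\begin{equation}
\ln S(y)\le\tfrac12\,\ell'\,y\cdot|q|\,y\quad\text{for all }y .
\label{nm}
\end{equation}
This says that a field lowers its free energy no more than it would that of a
paramagnetic slab, for which $\ell'$ is of the order of susceptibility times
thickness. It excludes ferromagnets and puts no limit on diamagnetism. It holds
with $\ell'=0$ whenever $\psi$ has nonnegative Fourier coefficients in $A$, as it
does for spinless bosons and lattice Ginzburg--Landau models with unfrustrated
hopping, because $S$ is then an average of cosines. Any two nonmagnetic plates of
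thickness at most $L$ satisfy
\begin{equation}
-F(d)\lesssim d^{-4}\qquad(d\ge d_0).
\label{three}
\end{equation}
If they are mirror images of each other, then also $F\le0$, and the attractive
pressure obeys
\begin{equation}
0\le F(d+1)-F(d)\lesssim d^{-5}\qquad(d\ge 2d_0).
\label{pressure}
\end{equation}
The integer $d_0$ and the constants implied by $\lesssim$ depend only on $g$, $L$
and, where Eq.~(\ref{nm}) is assumed, $\ell'$. They do not depend on $W$, so the
area may be sent to infinity first.

We begin with the flux lines. Let $\phi_x$ be the field on the plate with unit flux
through the $L+1$ horizontal plaquettes of column $x$ and no other flux. It is the
curl of an integer-valued $A$, carried in each layer by the links that cross a cut
from $x$ to the wall. Thus
\[
\psi(B+\phi_x)=\psi(B).
\]
The free field restricted to the plate has the weight $e^{-Q(B,B)/2}$, where $Q/2$
is the least energy of an extension of $B$ to all space. For $L=0$,
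Eq.~(\ref{free}) gives $Q(\phi_x,\phi_{x'})=V_{xx'}$. Each further layer adds
$g\delta_{xx'}$ and leaves the exterior field unchanged.

Now let $C$ be diagonal in $q$, with $0<C\le1$. Up to a constant, $P_C\rho(y)$ is
the integral over the fields on the plate of
\[
\mu(B)=\psi(B)\exp\left[-\tfrac12Q(B,B)+\tfrac12|\xi_0|^2
-\tfrac12(\xi_0-y)\cdot C^{-1}(\xi_0-y)\right].
\]
Write the quadratic part of this exponent as $-Q'(B,B)/2$. Then
\[
Q'(\phi_x,\phi_{x'})=G_{xx'},\qquad G=V/C+gL .
\]
For an integer combination $\phi$ of the $\phi_x$, consider the ratio
$X_\phi=\mu(B-\phi)/\mu(B)$. The unknown function $\psi$ cancels from it, and so
\[
X_\phi X_{\phi'}=e^{Q'(\phi,\phi')}X_{\phi+\phi'}.
\]
Shifting the integration variable gives $\langle X_\phi\rangle_\mu=1$ and
$\langle X_\phi B\rangle_\mu=\langle B\rangle_\mu+\phi$. The variables
$Y_x=(X_{\phi_x}-X_{-\phi_x})/2$ therefore satisfy, whatever the matter,
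\begin{equation}
\langle Y_x\rangle_\mu=0,\qquad
\langle Y_xB_0(x')\rangle_\mu=\delta_{xx'},\qquad
\langle Y_xY_{x'}\rangle_\mu=\sinh (G_{xx'}).
\label{exact}
\end{equation}
Testing a variance against such ratios is the device of Barankin, Hammersley, and
Chapman and Robbins in estimation theory [10].

Write the last matrix in Eq.~(\ref{exact}) as $V/C+E$, where
\[
E=gL+\sum_{j=3,5,\dots}\frac{G^{\circ j}}{j!}
\]
and $G^{\circ j}$ has the entries $(G_{xx'})^j$. For every vector $b$ the variance
of $b\cdot B_0-b\cdot(C/V)Y$ is nonnegative, whence
$\Cov_\mu B_0\ge C/V-(C/V)E(C/V)$. Differentiating under the integral gives
$\Hess\ln P_C\rho=C^{-1}(\Cov_\mu\xi_0)C^{-1}-C^{-1}$. We obtain, for all $y$,
\begin{equation}
-\Hess\ln P_C\rho\le V^{-1/2}EV^{-1/2},\qquad
-\Hess\ln P_C\rho\le C^{-1},
\label{curv}
\end{equation}
where the second inequality uses only $\Cov_\mu\xi_0\ge0$.

To estimate $E$, extend $G(q)$ evenly in each component to the discrete torus
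$k\in\frac{\pi}{W+1}\mathbb Z^2/2\pi\mathbb Z^2$, with $G=0$ where $e_k$ vanishes
identically. Convolutions and norms on this torus are normalized by its $(2W+2)^2$
points. For odd $j$, the product formula for sines expresses
$e_{q^1}\cdots e_{q^j}$ as $(2W+2)^{1-j}$ times a sum of $4^{j-1}$ terms $\pm e_k$,
with $k_i=q_i^1\pm q_i^2\pm\dots\pm q_i^j$. Apply the Cauchy--Schwarz inequality to
this sum in
\[
b\cdot G^{\circ j}b=\sum_{q^1,\dots,q^j}G(q^1)\cdots G(q^j)\,
\bigl[b\cdot(e_{q^1}\cdots e_{q^j})\bigr]^2 .
\]
The sums over modes and signs combine into a $j$-fold convolution, and
\begin{equation}
G^{\circ j}\le4^{j-1}G^{*j}(q).
\label{conv}
\end{equation}

Sums over $q$ of decreasing functions of $|q|$ are bounded by the corresponding
integrals; we use this repeatedly. Since
$\int_{[0,1]^2}|k|^{-3/2}d^2k\le2^{1/4}\pi<3^{3/2}$, the choice $C=1$ gives
$\|G\|_{3/2}\le g(L+4)$. For $j\ge3$, Young's inequality gives
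$G^{*j}\le\|G\|_{3/2}^3\|G\|_1^{j-3}\le\|G\|_{3/2}^j$. Summing the series,
\[
E\le\tfrac14\sinh[4g(L+4)].
\]
With $V^{-1}\le|q|/2g$, Eq.~(\ref{curv}) now proves Eq.~(\ref{one}). In real space,
the point is that subtracting the linear term from the hyperbolic sine of a $1/|x|$
interaction leaves a $1/|x|^3$ tail, which is summable in a plane.

The force cannot be found by inserting Eq.~(\ref{one}) into the Lifshitz formula,
because the plates are not linear media. Instead put $t=e^{-\kappa d}$. By
Eq.~(\ref{free}) we may write $\xi_0=\eta+\chi_1$ and $\xi_d=\eta+\chi_2$, with
independent Gaussian vectors $\eta,\chi_1,\chi_2$ of covariances $t$, $1-t$, $1-t$.
Independence across the planes $z=0$ and $z=d$ then gives
\begin{equation}
R=\langle u_1(\eta)u_2(\eta)\rangle
\le\langle u_1^2\rangle^{1/2}\langle u_2^2\rangle^{1/2},\qquad
u_i=P_{1-t}\rho_i,
\label{split}
\end{equation}
where plain brackets denote the average over $\eta$. It is enough to study one
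plate, and we drop the index.

The choice $C=1-t$ in Eq.~(\ref{curv}) would give $G\sim1/q^2$ at small $q$. This is
the logarithmic interaction of flux lines whose field is trapped in the gap, and it
spoils the estimate of $E$ as $W\to\infty$. We therefore add a little noise to the
longest waves. For $d\ge2$ let
\[
C=1-t+\varepsilon,\qquad
\varepsilon=\begin{cases}1/d,&\kappa\le d^{-2},\\0,&\kappa>d^{-2}.\end{cases}
\]
Then $0\le1-C\le t$. Using $(1-t)^{-1}\le1+1/(\kappa d)$ and treating the two ranges
of $\kappa$ separately, we find
\begin{equation}
\frac1C\le1+d^{-1/3}\kappa^{-2/3},\qquad
\Tr\varepsilon\le\Tr\frac{\varepsilon}{1-t}
\le\sum_{\kappa\le d^{-2}}\frac{2}{\kappa d^2}\lesssim\frac N{d^4}.
\label{noise}
\end{equation}

Let $[k]$ be the larger of $\pi/(W+1)$ and the distance from $k$ to the origin of the
torus. By Eq.~(\ref{noise}), $G\lesssim w_1+w_2$, with $w_1=[k]^{-1}$ and
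$w_2=d^{-1/3}[k]^{-5/3}$. For $0<\alpha,\beta<2$ we have the standard estimate,
uniform in $W$,
\[
[k]^{-\alpha}*[k]^{-\beta}\lesssim
\begin{cases}1,&\alpha+\beta<2,\\ [k]^{2-\alpha-\beta},&\alpha+\beta>2,\end{cases}
\]
which follows by summing separately over the discs of radius $[k]/2$ about $0$ and
$k$ and over the rest. It gives $w_1*w_2\lesssim[k]^{-2/3}$ and
$w_2*w_2\lesssim d^{-2/3}[k]^{-4/3}$. Applying it again, and using Young's inequality
for $w_1^{*3}$,
\[
w_1^{*3}\lesssim1,\qquad w_1^{*2}*w_2\lesssim1,\qquad
w_1*w_2^{*2}\lesssim d^{-2/3}[k]^{-1/3},\qquad
w_2^{*3}\lesssim d^{-1}[k]^{-1}.
\]
Thus $G^{*3}\lesssim w$, where $w=1+1/(d[k])$. Also $G\lesssim[k]^{-5/3}$, so that
$G*w\lesssim1+d^{-1}[k]^{-2/3}\lesssim w$. By induction $G^{*j}\le c_0^{\,j}w$ for all
$j\ge3$, with $c_0=c_0(g,L)$, and Eq.~(\ref{conv}) yields $E\lesssim w$. For
$f=\ln P_C\rho$, Eq.~(\ref{curv}) becomes
\begin{equation}
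-\Hess f\le K=c_1\Bigl(|q|+\frac1d\Bigr),\qquad
\delta\equiv\|Kt\|\lesssim\frac1d,\qquad
\tau\equiv\Tr Kt\lesssim\frac N{d^3},
\label{K}
\end{equation}
with a constant $c_1$. When Eq.~(\ref{nm}) is assumed we take $c_1\ge\ell'$.

If a positive function $v$ obeys $-\Hess\ln v\le M$ everywhere, Taylor's formula and
Jensen's inequality give
\begin{equation}
P_Dv\ge v\,e^{-\frac12\Tr MD}.
\label{jensen}
\end{equation}
Apply this to $e^f=P_\varepsilon u$, with $M=(1-t)^{-1}$ from the second inequality
of Eq.~(\ref{curv}), and then to $S=P_{1-C}e^f$, with $M=K$. The results are
\begin{equation}
\ln u\le f+\frac12\Tr\frac{\varepsilon}{1-t},\qquad f\le\ln S+\frac\tau2 .
\label{chain}
\end{equation}
In particular $\ln u(0)\lesssim N/d^3$ for every plate. An ideal mirror at distance
$d$ reduces the covariance of $\xi_0$ to $1-e^{-2\kappa d}$, so in that case $R$
equals $u(0)$ evaluated at the separation $2d$. This proves Eq.~(\ref{two}).

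For nonmagnetic plates a further factor $1/d$ is gained because $f$ fluctuates very
little. By Eqs.~(\ref{nm}), (\ref{K}) and (\ref{chain}), the function
\[
\Psi(y)=\tfrac12\,y\cdot Ky+\tfrac12\tau-f(y)
\]
is nonnegative and has $\Hess\Psi\le2K$. Evaluating it at
$y-(2K)^{-1}\nabla\Psi(y)$ shows that $\nabla\Psi\cdot K^{-1}\nabla\Psi\le4\Psi$.
Since $\nabla f=Ky-\nabla\Psi$ and $t\le\delta K^{-1}$,
\begin{equation}
\nabla f\cdot t\,\nabla f\le\delta\,(2\,y\cdot Ky+8\Psi)
\le8\delta\,(y\cdot Ky-f+\tau).
\label{self}
\end{equation}

Let $\Lambda(s)=\ln\langle e^{sf(\eta)}\rangle$. Because $t+C=1+\varepsilon$, we have
$\Lambda(1)=\ln P_\varepsilon S(0)$. This is at least $-\frac12\Tr\varepsilon$ by
Eq.~(\ref{jensen}) with $M=1$, and for large $d$ it is at most
$-\frac12\Tr\ln(1-\ell'|q|\varepsilon)$ by Eq.~(\ref{nm}). Hence
$|\Lambda(1)|\lesssim N/d^4$.

To pass from $s=1$ to $s=2$ we follow Herbst's argument [11]. Denote by
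$\langle\cdot\rangle_s$ the average with the extra weight $e^{sf-\Lambda(s)}$, whose
relative entropy is $H(s)=s\Lambda'(s)-\Lambda(s)$. Gross's logarithmic Sobolev
inequality for a Gaussian of covariance $t$ [11] states that
\[
H(s)\le\tfrac12s^2\langle\nabla f\cdot t\,\nabla f\rangle_s .
\]
For $\delta\le1/4$ the Gibbs variational inequality gives
\[
\langle\eta\cdot K\eta\rangle_s\le H+\ln\langle e^{\eta\cdot K\eta}\rangle
=H-\tfrac12\Tr\ln(1-2Kt)\le H+2\tau .
\]
As $\Lambda$ is convex and $\Lambda(0)=0$, we also have
$\langle f\rangle_s=\Lambda'(s)\ge\Lambda(1)$ for $s\ge1$. Combining these with
Eq.~(\ref{self}), we get for $1\le s\le2$
\[
H\le16\delta\,\bigl(H+3\tau+|\Lambda(1)|\bigr).
\]
Choose $d_0$ so large that $\delta\le1/32$ for $d\ge d_0$. Then
$H\le32\delta(3\tau+|\Lambda(1)|)\lesssim N/d^4$, and
\[
\Lambda(2)=2\Lambda(1)+2\int_1^2\frac{H(s)}{s^2}\,ds\lesssim\frac N{d^4}.
\]
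By Eqs.~(\ref{noise}) and (\ref{chain}) the same bound holds for
$\ln\langle u^2\rangle$. With Eq.~(\ref{split}) this proves Eq.~(\ref{three}).

For mirror images $\rho_1=\rho_2$. Expanding this function in normalized Hermite
polynomials, with coefficients $\hat\rho_n$ and $\hat\rho_0=1$, gives
\[
R=\sum_n\hat\rho_n^{\,2}\exp\Bigl(-d\sum_qn_q\kappa_q\Bigr).
\]
So $-F$ is nonnegative, nonincreasing and convex in $d$, as is familiar from
reflection positivity [12]. Therefore
$0\le F(d+1)-F(d)\le-2F(\lfloor d/2\rfloor)/d$, and Eq.~(\ref{pressure}) follows.

It remains to show that $d^{-4}$ cannot be improved, and to see where
Eq.~(\ref{ideal}) does apply. Take two superconducting films ($L=0$) of stiffness
$J$, described by the Villain model [13], with $\Phi_0$ now the flux quantum of the
condensate. In terms of loop currents $h$, or after Poisson summation in terms of
vortices $n$,
\[
\psi=\sum_{h\in\mathbb Z^N}e^{-h\cdot\lambda h/2J+2\pi ih\cdot B_0}
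\;\propto\sum_{n\in\mathbb Z^N}e^{-(B_0-n)\cdot U(B_0-n)/2},\qquad
U=\frac{4\pi^2J}{\lambda}.
\]
The first form shows that Eq.~(\ref{nm}) holds with $\ell'=0$. It also gives
$r=-4\pi^2V^{-1/2}(\Cov h)V^{-1/2}$ at $y=0$, where $h\in\mathbb Z^N$ has the weight
$e^{-h\cdot\Gamma h/2}$ and $\Gamma=\lambda/J+4\pi^2/V\le8/J+4\pi^2/g$. The
derivation of Eq.~(\ref{exact}) applies to unit shifts of $h$, with $\Gamma$ in
place of $G$. Since $\|\Gamma^{\circ j}\|\le\|\Gamma\|^j$, it yields
$\Cov h\ge1/\sinh\|\Gamma\|$. Thus $r\le-c_2|q|$ with $c_2=c_2(g,J)>0$, and the
power of $q$ in Eq.~(\ref{one}) is attained.

Next, the identity $\langle u\,e^{b\cdot\eta}\rangle=e^{b\cdot tb/2}S(tb)$ shows that,
under the weight $u$, the vector $t^{-1/2}\eta$ has the covariance
$\Sigma=1+t^{1/2}rt^{1/2}\le1-c_2|q|t$. Use Jensen's inequality and the fact that a
Gaussian has the largest entropy at given covariance:
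\[
\ln R=\ln\langle u^2\rangle\ge\langle u\ln u\rangle
\ge\tfrac12\Tr(\Sigma-1-\ln\Sigma)\ge\tfrac14\Tr(1-\Sigma)^2
\ge\tfrac14c_2^2\sum_q|q|^2t^2 .
\]
For $W\ge d$ the modes with $q_1,q_2\le\pi/d$ alone give $-F\ge c_3d^{-4}$, with
$c_3=c_3(g,J)>0$. Hence the power in Eq.~(\ref{three}) is attained as well.

Finally, averaging the second form of $\psi$ term by term gives
\[
F=F_{\rm pl}-\frac1N\ln\frac{\Theta_2}{\Theta_1^2},\qquad
F_{\rm pl}=\frac1{2N}\sum_q\ln\left[1-\Bigl(\frac{U}{U+V}\Bigr)^2e^{-2\kappa d}\right].
\]
Here $F_{\rm pl}$ is the Lifshitz term of the plasma model, which for infinite area
approaches Eq.~(\ref{ideal}) when $d\gg1+g/J$. The factors $\Theta_1$ and $\Theta_2$
are the vortex sums $\sum_ne^{-n\cdot\Omega n/2}$ for one and for two films, where
$\Omega^{-1}$ is $U^{-1}$ plus the free covariance of the fluxes through the films.
In both cases $\Omega\ge g'\equiv[2/(\pi^2J)+2/g]^{-1}$, and each sum is at least 1.
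Therefore
\begin{equation}
|F-F_{\rm pl}|\le2\ln\sum_{n\in\mathbb Z}e^{-g'n^2/2}.
\end{equation}
For large $g$ and $J$, these films thus follow Eq.~(\ref{ideal}) throughout the
range $1+g/J\ll d\ll e^{g'/4}$, and only later cross over to $d^{-4}$. No bound valid
for all matter can avoid a crossover length exponential in $g$.

At room temperature $ga\approx3$~mm, so for an atomic lattice the length $\ell$
exceeds any laboratory scale. Like the Mermin--Wagner theorem, our bounds fix an
asymptotic law, and they do not decide the interpretation of experiments at
micrometer separations. Within the lattice model they do settle the limit at issue
in [1], in which $q$ as well as $\omega$ tends to zero. A static $TE$ coefficient
that tends to a negative constant, as it does for a slab under the prescription of
[1], the plasma model, or the nonlocal response of [7], cannot be the exact
equilibrium response of any plate of finite thickness. For nonmagnetic plates in any
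phase, Eq.~(\ref{ideal}) can hold at most over an intermediate range of distances,
and at large $d$ the term is absent, as was found in [2] for the Drude model.

\end{document}
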